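\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Con}{Con}
\newcommand{\A}{\mathbf{A}}
\newcommand{\varV}{\mathcal V}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\eqv}[1]{\stackrel{#1}{\equiv}}
\newcommand{\col}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}
\newcommand{\cl}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}

\begin{document}

\title[A short proof of Kiss's criterion]{A short proof of Kiss's commutator
criterion in varieties with a difference term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kearnes, Szendrei and Willard proved that if $[\alpha,\beta]=0$ in an algebra
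from a variety with a difference term, then the Kiss term is a homomorphism on
the algebra of $\alpha,\beta$-rectangles. They asked for a short, direct proof.
We give one that uses only the definitions of the commutator and of a
difference term.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{kiss1992}, Emil Kiss showed that in a congruence modular variety one
can decide whether $[\alpha,\beta]=0$ by examining a single $4$-ary term. His
criterion extends one of H.~Peter Gumm \cite{gumm1980}, which applies to
comparable congruences and uses a $3$-ary term. Both kinds of term make sense
without modularity. A term $p(x,y,z)$ is a \emph{difference term} for a variety
$\varV$ if
\begin{enumerate}
\item[(I)${}_p$] $\varV$ satisfies $p(x,x,y)\approx y$, and
\item[(II)${}_p$] $p(a,b,b)\eqv{[\theta,\theta]}a$ for all $\A\in\varV$,
$\theta\in\Con(\A)$ and $(a,b)\in\theta$.
\end{enumerate}

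For $\alpha,\beta\in\Con(\A)$, the \emph{$\alpha,\beta$-rectangles} are the
members of the subalgebra
\[
R(\alpha,\beta)=\{(a,b,c,d)\in A^4 : (a,b),(c,d)\in\alpha,\
(a,c),(b,d)\in\beta\}
\]
of $\A^4$. A term $q(x,y,z,w)$ is a \emph{Kiss term} for $\varV$ if
\begin{enumerate}
\item[(I)${}_q$] $\varV$ satisfies $q(x,x,y,y)\approx y$ and
$q(x,y,x,y)\approx x$, and
\item[(II)${}_q$] $q(a,b,c,d)\eqv{[\alpha,\beta]}q(a,b,c',d)$ for all
$\A\in\varV$, $\alpha,\beta\in\Con(\A)$ and
$(a,b,c,d),(a,b,c',d)\in R(\alpha,\beta)$.
\end{enumerate}
If $q$ is a Kiss term, then $q(x,y,z,z)$ is a difference term. In the other
direction, Paolo Lipparini \cite{lip1999} showed that each difference term $p$
yields the Kiss term
\begin{equation}\label{LipForm}
q(x,y,z,w):=p(p(x,z,z),p(y,w,z),z). \tag{L}
\end{equation}

Kiss's criterion says that $[\alpha,\beta]=0$ exactly when the restriction of
$q$ to $R(\alpha,\beta)$ is a homomorphism that does not depend on its third
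variable. Keith Kearnes, \'Agnes Szendrei and Ross Willard stated it for all
varieties with a difference term in \cite[Lemma~6.2]{ksw2016}. After Ralph
Freese and Peter Mayr found a gap in that argument, they supplied the missing
implication, which is the following theorem.

\begin{thm}[{\cite[Theorem~1.1]{ksw2022}}]\label{thm:main}
Let $p$ be a difference term for a variety $\varV$, and define $q$ by
\eqref{LipForm}. Let $\alpha$ and $\beta$ be congruences of an algebra
$\A\in\varV$ such that $[\alpha,\beta]=0$. Then the map
$q\colon R(\alpha,\beta)\to\A$ is a homomorphism.
\end{thm}

The proof in \cite{ksw2022} is the only earlier one we know. It works with
Andrew Moorhead's relation $\Delta(\alpha,\beta)$ \cite{moor2021}, which is
built by alternating horizontal and vertical transitive closures. Its main step
is an induction over a tree of terms taken from a Maltsev condition, and the
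inductive step fits together some twenty matrices. That paper ends with the
problem of finding enough commutator theory to give a short, direct proof.

We solve this problem by making two changes. First, we replace
$\Delta(\alpha,\beta)$ by a syntactic congruence on the algebra of
$\alpha$-pairs, so no closure has to be constructed. Second, we verify a term
condition in that algebra and apply (II)${}_p$ there. This verification replaces
the Maltsev condition, the induction and the matrix constructions.

Sections~\ref{sec:summary}--\ref{sec:assembly} contain the whole proof. They
rely on no outside result, not even on the fact that \eqref{LipForm} defines a
Kiss term. In Section~\ref{sec:refinements} we obtain Kiss's criterion for
arbitrary Kiss terms, and show that our main lemma has a version valid in every
algebra.

\section{Summary of the proof of Theorem~\ref{thm:main}}\label{sec:summary}

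Bold lowercase letters denote tuples, and congruences relate tuples
coordinatewise. For congruences $\gamma,\delta,\varepsilon$ of an algebra, the
\emph{term condition} $C(\gamma,\delta;\varepsilon)$ says that
\[
t(\tup u,\tup v)\eqv{\varepsilon}t(\tup u,\tup v')
\quad\Longrightarrow\quad
t(\tup u',\tup v)\eqv{\varepsilon}t(\tup u',\tup v')
\]
whenever $t$ is a term, $\tup u\eqv{\gamma}\tup u'$ and
$\tup v\eqv{\delta}\tup v'$. We may allow $t$ to be a polynomial, because its
parameters can be appended to both $\tup u$ and $\tup u'$. The commutator
$[\gamma,\delta]$ is the least $\varepsilon$ satisfying
$C(\gamma,\delta;\varepsilon)$. It is clearly monotone in $\gamma$ and $\delta$.

Until the end of Section~\ref{sec:assembly} we keep the hypotheses of
Theorem~\ref{thm:main}. Since
$[\alpha\cap\beta,\alpha\cap\beta]\le[\alpha,\beta]=0$, condition (II)${}_p$
gives
\begin{equation}\label{eq:maltsev}
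p(a,b,b)=a\qquad\text{for all }(a,b)\in\alpha\cap\beta.
\end{equation}

Let $\A(\alpha)\in\varV$ be the subalgebra of $\A^2$ with universe $\alpha$. We
write its elements as columns $\cl ab$, and let $D=\{\cl aa:a\in A\}$ be the
diagonal. We use the following congruences of $\A(\alpha)$.
\begin{itemize}
\item $\eta_2$ relates columns whose bottom entries are equal.
\item $\beta_1$ relates columns whose top entries are $\beta$-related.
\item $\beta_2$ relates columns whose bottom entries are $\beta$-related.
\item $\rho=\beta_1\cap\beta_2$.
\end{itemize}
Thus $(a,b,c,d)\in R(\alpha,\beta)$ if and only if $\cl ab$ and $\cl cd$ are
$\rho$-related elements of $\A(\alpha)$.

\begin{df}\label{df:sigma}
Let $\Sigma$ be the set of pairs $(u,v)\in\rho$ such that
\[
f(u)\in D\iff f(v)\in D
\]
for every unary polynomial $f$ of $\A(\alpha)$.
\end{df}

This is an equivalence relation preserved by all unary polynomials, so it is a
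congruence of $\A(\alpha)$. It is the intersection of $\rho$ with the
\emph{syntactic congruence} of the subset $D$ (see \cite{djmm2008} for this
notion). We shall prove four facts about it.

\begin{lm}\label{lm:diag}
If $(a,c)\in\beta$, then $\cl aa\eqv{\Sigma}\cl cc$.
\end{lm}

\begin{lm}\label{lm:cancel}
Two $\Sigma$-related columns with the same top entry, or with the same bottom
entry, are equal.
\end{lm}

\begin{lm}\label{lm:key}
$[\beta_2,\beta_1]\le\Sigma$. In particular, $[\rho,\rho]\le\Sigma$.
\end{lm}

\begin{lm}\label{lm:graph}
If $(a,b,c,d)\in R(\alpha,\beta)$, then
$\col{q(a,b,c,d)}{d}\eqv{\Sigma}\col ab$.
\end{lm}

By Lemmas~\ref{lm:cancel} and~\ref{lm:graph}, $q(a,b,c,d)$ is the unique $c'$
with $\cl{c'}{d}\eqv{\Sigma}\cl ab$. As $\Sigma$ is a congruence, the theorem
will follow. This way of concluding is the one used in
\cite[Section~6]{ksw2022}. What is new is the choice of $\Sigma$ and the route
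to Lemma~\ref{lm:graph} through Lemma~\ref{lm:key}.

\section{Proofs of Lemmas~\ref{lm:diag} and~\ref{lm:cancel}}\label{sec:easy}

Both proofs use known calculations with $p$. The first lemma amounts to
$[\beta,\alpha]=0$, which follows from \cite[Lemma~2.2]{kea1995}. The second
uses the device found in the proof of \cite[Lemma~2.4]{ksw2022}. We give both
arguments in full.

\begin{proof}[Proof of Lemma~\ref{lm:diag}]
The two columns are $\rho$-related. A unary polynomial of $\A(\alpha)$ has the
form $\cl xy\mapsto\cl{t(x,\tup e)}{t(y,\tup e')}$, where $t$ is a term and
$\tup e\eqv{\alpha}\tup e'$. By the symmetry between $a$ and $c$, it is enough
to assume $t(a,\tup e)=t(a,\tup e')$ and to show that $r:=t(c,\tup e)$ equals
$r':=t(c,\tup e')$.

We have $r\eqv{\alpha}r'$ and
$r\eqv{\beta}t(a,\tup e)=t(a,\tup e')\eqv{\beta}r'$, so $p(r,r',r')=r$ by
\eqref{eq:maltsev}. Let $h(\tup y,x)=p(t(x,\tup y),t(x,\tup e'),r')$. By
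(I)${}_p$ we have $h(\tup e',a)=r'=h(\tup e',c)$. Hence $C(\alpha,\beta;0)$
gives the middle equality in
\[
r'=h(\tup e,a)=h(\tup e,c)=p(r,r',r')=r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:cancel}]
Exchanging top and bottom entries is an automorphism of $\A(\alpha)$ that
preserves $\rho$ and $D$, and hence $\Sigma$. So we need only treat the case
$\cl ab\eqv{\Sigma}\cl cb$. Here $(a,c)\in\alpha\cap\beta$. The polynomial
$f(x)=p\bigl(x,\cl cb,\cl cc\bigr)$ satisfies
\[
f\left(\col cb\right)=\col cc\in D
\qquad\text{and}\qquad
f\left(\col ab\right)=\col{p(a,c,c)}{p(b,b,c)}=\col ac,
\]
by (I)${}_p$ and \eqref{eq:maltsev}. The definition of $\Sigma$ now forces
$a=c$.
\end{proof}

\section{Proof of Lemma~\ref{lm:key}}\label{sec:key}

We first prove the term condition with $\eta_2$ in place of $\beta_2$.

\begin{clm}\label{clm:eta}
$C(\eta_2,\beta_1;\Sigma)$ holds in $\A(\alpha)$.
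\end{clm}

\begin{proof}
Let $t$ be a term, and consider tuples of elements of $\A(\alpha)$
\[
\tup u=\col{\tup a}{\tup b},\quad
\tup u'=\col{\tup a'}{\tup b},\quad
\tup v=\col{\tup c}{\tup d},\quad
\tup v'=\col{\tup c'}{\tup d'},
\qquad\text{with }\tup c\eqv{\beta}\tup c'.
\]
Assume that $t(\tup u,\tup v)\eqv{\Sigma}t(\tup u,\tup v')$, that is,
\begin{equation}\label{eq:hyp}
\col{t(\tup a,\tup c)}{t(\tup b,\tup d)}
\eqv{\Sigma}
\col{t(\tup a,\tup c')}{t(\tup b,\tup d')}.
\end{equation}
We must show that $\Sigma$ also relates
\begin{equation}\label{eq:goal}
t(\tup u',\tup v)=\col{t(\tup a',\tup c)}{t(\tup b,\tup d)}
\qquad\text{and}\qquad
t(\tup u',\tup v')=\col{t(\tup a',\tup c')}{t(\tup b,\tup d')}.
\end{equation}
The top entries in \eqref{eq:goal} are $\beta$-related because
$\tup c\eqv{\beta}\tup c'$, and the bottom entries are $\beta$-related by
\eqref{eq:hyp}. So the two columns are $\rho$-related.

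It remains to check the condition on unary polynomials $f$ in
Definition~\ref{df:sigma}. Our assumptions stay true if we exchange $\tup v$ and
$\tup v'$. They also stay true if we replace $t$ by $f\circ t$, appending the
parameters of $f$ to $\tup u$ and $\tup u'$. It therefore suffices to prove that
$t(\tup u',\tup v)\in D$ implies $t(\tup u',\tup v')\in D$.

So suppose that $t(\tup a',\tup c)=t(\tup b,\tup d)$. Since
$\tup a\eqv{\alpha}\tup b\eqv{\alpha}\tup a'$, the columns of
$\cl{\tup a}{\tup a'}$ lie in $\A(\alpha)$, and Lemma~\ref{lm:diag} gives
$\cl{\tup c'}{\tup c'}\eqv{\Sigma}\cl{\tup c}{\tup c}$. Applying $t$ to these
tuples, and then using \eqref{eq:hyp}, we get
\[
\col{t(\tup a,\tup c')}{t(\tup a',\tup c')}
\eqv{\Sigma}
\col{t(\tup a,\tup c)}{t(\tup a',\tup c)}
=
\col{t(\tup a,\tup c)}{t(\tup b,\tup d)}
\eqv{\Sigma}
\col{t(\tup a,\tup c')}{t(\tup b,\tup d')}.
\]
The first and last columns have the same top entry. By Lemma~\ref{lm:cancel},
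$t(\tup a',\tup c')=t(\tup b,\tup d')$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:key}]
Suppose that $\tup u=\cl{\tup a}{\tup b}$ and $\tup u'=\cl{\tup a'}{\tup b'}$ are
$\beta_2$-related, that $\tup v\eqv{\beta_1}\tup v'$, and that $t$ is a term. By
Lemma~\ref{lm:diag},
\[
\tup u\eqv{\eta_2}\col{\tup b}{\tup b}\eqv{\Sigma}
\col{\tup b'}{\tup b'}\eqv{\eta_2}\tup u'.
\]
The property $t(\tup x,\tup v)\eqv{\Sigma}t(\tup x,\tup v')$ of a tuple $\tup x$
passes along the first and third steps of this chain by Claim~\ref{clm:eta}. It
passes along the second step because $\Sigma$ is a congruence. This proves
$C(\beta_2,\beta_1;\Sigma)$, and so
$[\rho,\rho]\le[\beta_2,\beta_1]\le\Sigma$.
\end{proof}

\section{Proofs of Lemma~\ref{lm:graph} and Theorem~\ref{thm:main}}
\label{sec:assembly}

\begin{proof}[Proof of Lemma~\ref{lm:graph}]
From \eqref{LipForm} and (I)${}_p$ we read off the identities
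\[
q(x,x,y,y)\approx y
\qquad\text{and}\qquad
q(x,y,z,y)\approx p(p(x,z,z),z,z).
\]
Put $u=\cl ab$ and $v=\cl cd$, so that $u\eqv{\rho}v$. The two identities and
Lemma~\ref{lm:diag} give
\begin{equation}\label{eq:lift}
\col{q(a,b,c,d)}{d}
=q\left(u,\col bb,v,\col dd\right)
\eqv{\Sigma}q\left(u,\col dd,v,\col dd\right),
\end{equation}
where the last element equals $p(p(u,v,v),v,v)$. By (II)${}_p$ in $\A(\alpha)$
and Lemma~\ref{lm:key}, we have $p(w,v,v)\eqv{\Sigma}w$ for every
$w\eqv{\rho}v$. Both $u$ and $p(u,v,v)$ are $\rho$-related to $v$, so
\[
p(p(u,v,v),v,v)\eqv{\Sigma}p(u,v,v)\eqv{\Sigma}u.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s$ be an $n$-ary basic operation and let
$r_i=(a_i,b_i,c_i,d_i)\in R(\alpha,\beta)$ for $1\le i\le n$. We claim that
\[
\col{s(q(r_1),\dots,q(r_n))}{s(\tup d)}
\eqv{\Sigma}
\col{s(\tup a)}{s(\tup b)}
\eqv{\Sigma}
\col{q(s(r_1,\dots,r_n))}{s(\tup d)}.
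\]
For the first relation, use Lemma~\ref{lm:graph} on each $r_i$ and apply $s$.
The second is Lemma~\ref{lm:graph} for the rectangle $s(r_1,\dots,r_n)$. The
outer columns have the same bottom entry, so Lemma~\ref{lm:cancel} yields
$s(q(r_1),\dots,q(r_n))=q(s(r_1,\dots,r_n))$.
\end{proof}

\section{Refinements and extensions}\label{sec:refinements}

The same method gives short proofs of several results in
\cite[Section~8]{ksw2022}. We keep the notation $\A(\alpha)$, $\eta_2$,
$\beta_1$, $\beta_2$, $\rho$, but no longer assume that $[\alpha,\beta]=0$. We
begin with a form of Lemma~\ref{lm:graph} for arbitrary Kiss terms.

\begin{lm}\label{lm:anykiss}
Let $q'$ be a Kiss term for $\varV$, let $\A\in\varV$, and let
$\alpha,\beta\in\Con(\A)$. Suppose that a congruence $\delta$ of $\A(\alpha)$
contains $[\beta_2,\beta_1]$ and relates $\cl bb$ to $\cl dd$ whenever
$(b,d)\in\beta$. Then
\[
\col{q'(a,b,c,d)}{d}\eqv{\delta}\col ab
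\qquad\text{for all }(a,b,c,d)\in R(\alpha,\beta).
\]
\end{lm}

\begin{proof}
Put $u=\cl ab$, $v=\cl cd$ and $e=\cl dd$. As in \eqref{eq:lift}, the column on
the left is $\delta$-related to $q'(u,e,v,e)$. Both $(u,e,v,e)$ and $(u,e,u,e)$
belong to $R(\beta_2,\beta_1)$. Applying (II)${}_q$ and (I)${}_q$ in
$\A(\alpha)$, we obtain $q'(u,e,v,e)\eqv{\delta}q'(u,e,u,e)=u$.
\end{proof}

Let $M(\alpha,\beta)$ be the subalgebra of $R(\alpha,\beta)$ generated by the
rectangles of the forms $(a,b,a,b)$ and $(a,a,c,c)$. If $(a,b,c,d)$ is written
as the matrix $\left[\begin{smallmatrix}a&c\\b&d\end{smallmatrix}\right]$, then
$M(\alpha,\beta)$ consists of the matrices
\begin{equation}\label{eq:matrix}
\begin{bmatrix}
t(\tup a',\tup c)&t(\tup a',\tup c')\\
t(\tup a,\tup c)&t(\tup a,\tup c')
\end{bmatrix}
\qquad\text{with $t$ a term, }\tup a\eqv{\alpha}\tup a',\
\tup c\eqv{\beta}\tup c'.
\end{equation}

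\begin{cor}[{\cite[Corollary~8.3]{ksw2022}}]\label{cor:kiss}
Let $q'$ be a Kiss term for $\varV$, let $\A\in\varV$, and let
$\alpha,\beta\in\Con(\A)$. Then $[\alpha,\beta]=0$ if and only if
$q'\colon R(\alpha,\beta)\to\A$ is a homomorphism that does not depend on its
third variable.
\end{cor}

\begin{proof}
Suppose that $[\alpha,\beta]=0$. Choose a difference term $p$ and define $q$ by
\eqref{LipForm}. Lemma~\ref{lm:anykiss} applies with $\delta=\Sigma$. Together
with Lemmas~\ref{lm:cancel} and~\ref{lm:graph}, it shows that $q'$ agrees with
$q$ on $R(\alpha,\beta)$. So $q'$ is a homomorphism there, and (II)${}_q$ gives
the independence.

For the converse we follow \cite[Section~7]{ksw2022}. By (I)${}_q$, the
homomorphism $q'$ coincides with the third projection on the generators of
$M(\alpha,\beta)$, and hence on all of $M(\alpha,\beta)$. If
$(a,b,c,b)\in M(\alpha,\beta)$, then independence gives
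$c=q'(a,b,c,b)=q'(a,b,a,b)=a$. In view of \eqref{eq:matrix}, this is
$C(\alpha,\beta;0)$.
\end{proof}

Moorhead's relation $\Delta(\alpha,\beta)$ is the least set of matrices that
contains $M(\alpha,\beta)$ and is transitive both as a relation between columns
and as a relation between rows. As a relation between columns it is a congruence
of $\A(\alpha)$ \cite[Lemmas~2.9 and~2.13]{moor2021}. For this congruence, the
analogue of Lemma~\ref{lm:key} needs no hypotheses.

\begin{thm}\label{thm:general}
For any congruences $\alpha,\beta$ of any algebra $\A$, the inequality
$[\beta_2,\beta_1]\le\Delta(\alpha,\beta)$ holds in $\Con(\A(\alpha))$.
\end{thm}

\begin{proof}
Use the notation of Claim~\ref{clm:eta}, and suppose that the matrix formed by
the two columns in \eqref{eq:hyp} lies in $\Delta(\alpha,\beta)$. Its top row is
the bottom row of the matrix in \eqref{eq:matrix}. By transitivity between rows,
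the matrix formed by the two columns in \eqref{eq:goal} lies in
$\Delta(\alpha,\beta)$. Hence $C(\eta_2,\beta_1;\Delta(\alpha,\beta))$ holds.
Since $\Delta(\alpha,\beta)$ relates $\cl bb$ to $\cl dd$ for all
$(b,d)\in\beta$, the proof of Lemma~\ref{lm:key} now applies with
$\Delta(\alpha,\beta)$ in place of $\Sigma$.
\end{proof}

Combining this with Lemma~\ref{lm:anykiss}, we recover the central lemma of
\cite{ksw2022} (Lemma~2.5 there) in its strengthened form, in which
$[\alpha,\beta]$ need not be $0$.

\begin{cor}[{\cite[Theorem~8.8(2)]{ksw2022}}]\label{cor:crucial}
Let $q'$ be a Kiss term for $\varV$, let $\A\in\varV$, and let
$\alpha,\beta\in\Con(\A)$. Then
$(a,b,q'(a,b,c,d),d)\in\Delta(\alpha,\beta)$ for every
$(a,b,c,d)\in R(\alpha,\beta)$. \qed
\end{cor}

\begin{rem}
1. Studying the commutator through congruences of $\A(\alpha)$ and their effect
on the diagonal is classical; see \cite{gumm1980} and
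\cite[Chapter~4]{fremck1987}. In a congruence modular variety the inequality of
Theorem~\ref{thm:general} is a standard consequence of the additivity of the
commutator, and Corollary~\ref{cor:crucial} is due to Kiss
\cite[Theorem~3.8]{kiss1992}. Our proof follows the outline of the modular
theory. In place of additivity it uses Claim~\ref{clm:eta} and the fact that the
term condition is preserved by joins in its first variable
\cite[Theorem~2.19(5)]{kk2013}. The chain in the proof of Lemma~\ref{lm:key}
verifies the instance of this fact that we need.

\smallskip
2. In a congruence meet-semidistributive variety the commutator is the
intersection \cite[Corollary~4.7]{ks1998}. There Theorem~\ref{thm:general} says
that $\rho\le\Delta(\alpha,\beta)$, so $R(\alpha,\beta)=\Delta(\alpha,\beta)$.
This equality was proved for $\alpha=\beta$ by Moorhead
\cite[Theorem~5.2]{moor2021} and in general in \cite[Corollary~8.9]{ksw2022}.

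\smallskip
3. Under the hypotheses of Theorem~\ref{thm:main}, Lemmas~\ref{lm:cancel}
and~\ref{lm:graph} identify $\Sigma$ with the set of rectangles satisfying
$q(a,b,c,d)=c$. By \cite[Corollary~8.5(2)]{ksw2022} this set is
$\Delta(\alpha,\beta)$. So the two proofs study the same relation, which
\cite{ksw2022} generates from below and Definition~\ref{df:sigma} describes from
above.
\end{rem}

\end{document}
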